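# Linearity defects of face rings and long induced cycles

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $K$ be a field, $S=K[x_1,\dots,x_n]$, and $\Delta$ a simplicial complex on $[n]$. Singletons need not be faces. Let $P_\bullet$ be the minimal free resolution of $K[\Delta]$. Its $j$-th linear strand $\operatorname{lin}_j$ consists of the summands $S(-i-j)$ of $P_i$ and the linear maps between them. The *linearity defect* is
$$\operatorname{ld}(\Delta)=\max\{i: H_i(\operatorname{lin}_j)\ne0\text{ for some }j\}.$$
A *hole* of a graph is an induced cycle of length at least 4. The holes of $\Delta$ are those of its 1-skeleton.

### Previous results

Herzog and Römer [Rö] bounded the linearity defect of an exterior face ring by $n-1$, and Yanagawa [Ya] improved this to $n-2$ for $n\ge3$. Okazaki and Yanagawa [OY] proved the following.

1. The symmetric and exterior face rings have the same linearity defect. When positive, it is a topological invariant of the Alexander dual.
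2. For $n\ge4$, $\operatorname{ld}(\Delta)=n-2$ if and only if $\Delta$ is an $n$-gon.

They also showed that $\operatorname{ld}(\Delta)\le\max\{1,n-\operatorname{indeg}I_\Delta\}$, with sharp examples built from spheres.

At the other end of the range, Nguyen and Vu [NV] classified the edge ideals of linearity defect at most one, and computed the invariant for cycles and weakly chordal graphs. Katthän [Ka] described the linear strands by restriction maps in cohomology. The same complexes occur in double homology and überhomology [LPSS, CCC], where vanishing theorems are known for chordal graphs and clique sums [LPSS, SV].

To my knowledge, statement 2 has not been extended to $\operatorname{ld}(\Delta)=n-k$ for any $k\ge3$.

### New results

The first result extends the $n$-gon theorem to every $k$. For $k\ge2$ and $\ell\ge4$ put
$$\varepsilon(k,\ell)=\begin{cases}0&\text{if }\ell\le5\text{ or }\ell>8k,\\ \min\{k-2,\;3\sqrt{k\ell}\}&\text{otherwise.}\end{cases}$$

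**Theorem A.** *Let $k\le n-2$, and assume one of the following.*

* *(a) $\operatorname{ld}(\Delta)\ge n-k$ and $\operatorname{reg}K[\Delta]\le2$. (The latter holds for every graph.)*
* *(b) $\Delta$ is arbitrary, and $H_i(\operatorname{lin}_1)\neq0$ for some $i\ge\max\{2,n-k-1\}$.*

*Then $k\ge2$, the complex $\Delta$ has a hole, and the length $\ell$ of a longest hole satisfies*
$$n\le \ell+(k-2)\lceil \ell/2\rceil+\varepsilon(k,\ell).$$
*In particular, $\ell>2n/k-3$.*

*Conversely, for all $k\ge2$ and $\ell\ge4$ there is a graph $\Delta$ on $n=\ell+(k-2)\lfloor\ell/2\rfloor$ vertices with $\operatorname{ld}(\Delta)\ge n-k$ whose longest hole has length $\ell$.*

For $k=2$ the inequality says that $\Delta$ is an $n$-gon. If $\ell=4$, or $\ell>8k$ is even, the largest possible $n$ is exactly $k\ell/2$. For every even $\ell$, case (a) gives
$$\operatorname{ld}(\Delta)\le(1-2/\ell)\,n+6\sqrt{2n}/\ell,$$
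and the coefficient $1-2/\ell$ is optimal.

The second result classifies the value $n-3$ for arbitrary complexes. A *3-path configuration* is a graph of one of the following kinds, with no further edges:

* a *theta*: two nonadjacent vertices joined by three internally disjoint paths;
* a *pyramid*: a triangle and a further vertex, joined to the three vertices of the triangle by otherwise disjoint paths, at most one of which is a single edge;
* a *prism*: two disjoint triangles joined by three disjoint paths.

**Theorem B.** *Let $n\ge5$. Then $\operatorname{ld}(\Delta)=n-3$ if and only if $\Delta$ is not an $n$-gon and at least one of the following holds.*

* *(i) $\Delta$ has a hole of length $n-1$.*
* *(ii) The 1-skeleton of $\Delta$ is a 3-path configuration on $n$ vertices.*
* *(iii) The map $\bigoplus_{v\in[n]}H_2(\Delta_{[n]\setminus v};K)\to H_2(\Delta;K)$ is not surjective.*

Here $\Delta_U$ denotes the induced subcomplex. A stacked 2-sphere satisfies (iii), has regularity 3, and has no hole. So the regularity hypothesis in Theorem A(a) cannot be weakened.

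The third result extends statement 1. Let $\Lambda_1,\dots,\Lambda_n\ne K$ be Koszul algebras, not necessarily commutative, with augmentation ideals $\mathfrak m_i$. Let $\Lambda=\Lambda_1\otimes\dots\otimes\Lambda_n$, with or without the Koszul sign rule. Put
$$\mathfrak m_F=\bigotimes_{i\in F}\mathfrak m_i\otimes\bigotimes_{i\notin F}\Lambda_i,\qquad \Lambda[\Delta]=\Lambda\Big/\sum_{F\notin\Delta}\mathfrak m_F .$$

**Theorem C.** *The set of pairs $(i,j)$ with $H_i(\operatorname{lin}_j)\ne0$ is the same for $\Lambda[\Delta]$ over $\Lambda$ as for $K[\Delta]$ over $S$. In particular, $\operatorname{ld}_\Lambda\Lambda[\Delta]=\operatorname{ld}(\Delta)$.*

The exterior face ring is the case $\Lambda_i=K[y_i]/(y_i^2)$ with signs. Theorems A and B, and the topological invariance in [OY], therefore hold for all these rings.

I do not know whether $\varepsilon$ can always be omitted from Theorem A, or whether $\lceil\ell/2\rceil$ can be replaced by $\lfloor\ell/2\rfloor$ for odd $\ell$.

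**Sources of ideas.** The form of Theorem A was suggested by the Lemos–Oxley bound for connected matroids [LO], and the list in B(ii) by Truemper's theorem on induced cycles [Tr]. Neither result is used in the proofs. Completing a neighbourhood to a clique is a standard device for binomial edge ideals, and the path-growing step in Theorem 5 is Gyárfás's argument.

## 2. A homology theory for graphs

### Cubes

A *cube* on a finite set $V$ is a functor $M$ from the subsets of $V$, ordered by inclusion, to $K$-vector spaces. Let $\mathcal K(M)$ be the complex with
$$\mathcal K_k(M)=\bigoplus_{|V\setminus X|=k}M(X).$$
Its differential is the sum of the maps $M(X)\to M(X\cup v)$, $v\notin X$, with signs $(-1)^{\#\{x\in X:x<v\}}$ for a fixed order on $V$. Write $T_k(M)$ for its homology. Short exact sequences of cubes give long exact sequences.

For $U\subseteq V$, define cubes on $V\setminus U$ by
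$$(M\setminus U)(X)=M(X),\qquad (M/U)(X)=M(X\cup U).$$
Up to signs, $\mathcal K(M)$ is the mapping cone of $\mathcal K(M\setminus v)\to\mathcal K(M/v)$. Hence there is an exact sequence
$$\cdots\to T_k(M\setminus v)\to T_k(M/v)\to T_k(M)\to T_{k-1}(M\setminus v)\to\cdots.\tag{1}$$
Call $v$ *inert* if $M\setminus v\to M/v$ is an isomorphism. A cube with an inert element has $T_*(M)=0$.

**Lemma 1.** *If $T_k(M)\ne0$ and $T_k(M/U)=0$, then $T_{k-1}(M\setminus D)\ne0$ for some nonempty $D\subseteq U$.*

*Proof.* Choose $U'\subset U$ and $v\in U\setminus U'$ with $T_k(M/U')\ne0$ and $T_k(M/(U'\cup v))=0$. By (1), $T_{k-1}((M\setminus v)/U')\ne0$.

For any cube $N$, (1) also shows that $T_j(N/w)\neq0$ implies $T_j(N)\ne0$ or $T_j(N\setminus w)\ne0$. Apply this to the elements $w\in U'$ in turn. ∎

### Graphs

In Sections 2–4, $G$ is a simple graph with vertex set $V$ and $n=|V|\ge1$. For $U\subseteq V$, let $N(U)$ be the set of vertices outside $U$ that have a neighbour in $U$, and let $N[U]=U\cup N(U)$.

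A set $U$ is *connected* if $G[U]$ is nonempty and connected. For connected $U\ne V$, let $G/U$ be the graph obtained from $G-U$ by making $N(U)$ a clique.

A *cutset* is a possibly empty set of vertices whose removal leaves a disconnected graph. A vertex is *simplicial* if its neighbourhood is a clique. In a noncomplete graph, that clique is a cutset.

Define
$$M_G(X)=H_0(G[X];K),\qquad T_k(G)=T_k(M_G).$$
Up to indexing, this is the part of überhomology built from $H_0$; see [CCC]. Part (b) of the next lemma is a version of the main result of [SV].

**Lemma 2.**

* *(a) If $G$ is complete, then $T_k(G)\ne0$ exactly when $k=n-1$.*
* *(b) If $G$ has a clique cutset, then $T_*(G)=0$.*
* *(c) Let $U\neq V$ be connected. If $N[U]=V$, then $T_*(M_G/U)=0$. Otherwise $T_*(M_G/U)\cong T_*(G/U)$.*
* *(d) If $G$ has no hole longer than $\ell$, then neither does $G/U$.*

*Proof.* (a) The cube $M_G$ embeds in the constant cube $K$, whose elements are inert. The quotient is concentrated at $X=\emptyset$.

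(b) Write $V=V_1\cup V_2$, where $Q=V_1\cap V_2$ is a clique and the sets $V_i\setminus Q$ are nonempty with no edges between them. The Mayer–Vietoris sequence
$$0\to M_G(X\cap Q)\to M_G(X\cap V_1)\oplus M_G(X\cap V_2)\to M_G(X)\to0$$
is exact and natural in $X$. Each of the three cubes preceding $M_G(X)$ has an inert element.

(c) If $N[U]=V$, then $M_G/U$ is constant. Otherwise, the components of $(G/U)[X]$ correspond to the components of $G[X\cup U]$ that meet $X$. This gives an injection $M_{G/U}\to M_G/U$. Its cokernel is $K$ when $X\cap N(U)=\emptyset$ and is $0$ otherwise. Any vertex outside $N[U]$ is inert for this cokernel.

(d) A hole of $G/U$ has at most two vertices in the clique $N(U)$. If it uses no new edge, it is a hole of $G$. If it uses a new edge $ab$, replace that edge by a shortest $a$–$b$ path with interior in $U$. This gives a longer hole of $G$. ∎

Call $G$ **$k$-essential** if it is not complete and $T_k(G)\ne0$. Such a graph has no clique cutset. It is therefore 2-connected and has no simplicial vertex. It has a hole, since every chordal graph has a simplicial vertex (Dirac).

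In a $k$-essential graph we use two further terms:

* a nonempty set $D\subsetneq V$ is **removable** if $T_{k-1}(G-D)\ne0$;
* a connected set $U$ is **neutral** if $N[U]\ne V$ and $T_k(G/U)\ne0$.

**Lemma 3.** *Let $G$ be $k$-essential.*

* *(a) Every connected $U\neq V$ is neutral or contains a removable set.*
* *(b) Every clique has at most $k$ vertices. In particular, $k\ge2$.*
* *(c) If $U$ is neutral, then $|N(U)|\le k$, the graph $G-N[U]$ is connected, and every vertex of $N(U)$ has a neighbour outside $N[U]$.*
* *(d) If $k=2$, then $G$ is a hole.*

*Proof.* (a) Combine Lemmas 1 and 2(c).

(b) Use induction on $n$. Let $Q$ be a clique and $x\in Q$. Since $x$ is not simplicial, $G-x$ is not complete and $|N(x)|\ge|Q|$.

If $\{x\}$ is removable, induction gives $|Q|-1\le k-1$. Otherwise $\{x\}$ is neutral, and it suffices to show that $|N(x)|\le k$. If $G/x$ is not complete, this follows by induction. If $G/x$ is complete, it has $k+1$ vertices, one of which lies outside $N(x)$.

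(c) If $G/U$ is complete, it has $k+1$ vertices. All three claims follow, because $N[U]\ne V$ and no new edge meets $V\setminus N[U]$.

Otherwise $G/U$ is $k$-essential. Its clique $N(U)$ then has at most $k$ vertices, is not a cutset, and contains no simplicial vertex.

(d) No singleton $\{x\}$ is removable, since $G-x$ would be 1-essential, contrary to (b). By (a) and (c), all degrees are at most 2. As $G$ is 2-connected and not complete, it is a hole. ∎

## 3. Essential graphs have long holes

In this section, $\ell\ge4$, $m=\lceil\ell/2\rceil$, and $G$ is a $k$-essential graph with no hole longer than $\ell$. The bound on holes passes to induced subgraphs and to the graphs $G/U$.

Fix a vertex $y$ and a partition $N(y)=A_1\sqcup\dots\sqcup A_c$ into nonempty cliques. Since $y$ is not simplicial, $c\ge2$.

Call a shortest path in $G-y$ from $A_1$ to $N(y)\setminus A_1$ a *geodesic*. Geodesics exist because $G-y$ is connected, and each forms an induced cycle with $y$.

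Let $\lambda$ be the greatest length of an induced cycle through $y$ on which exactly one neighbour of $y$ lies in $A_1$. Triangles are allowed, so $3\le\lambda\le\ell$.

**Proposition 4.** $\;n\le\lambda+(k-2)m+(c-2)(\ell+m)$.

*Proof.* Use induction on $n$. If $k=2$, then $n=\lambda$ by Lemma 3(d). Assume $k\ge3$.

Suppose first that there is a removable set $D$ with $y\notin D$ and $|D|\le m$. If $G-D$ is complete, then
$$n\le k+m\le3+(k-2)m.\tag{2}$$
Otherwise apply induction to the $(k-1)$-essential graph $G-D$ and the nonempty sets $A_i\setminus D$. If $A_1\not\subseteq D$, neither $c$ nor $\lambda$ increases. If $A_1\subseteq D$, then $c$ decreases and the new $\lambda$ is at most $\ell$. In both cases the bound follows.

By Lemma 3(a), we may now assume that **every connected set of at most $m$ vertices avoiding $y$ is neutral**. Let $p_1,\dots,p_r$ be a geodesic with $p_1\in A_1$.

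*Case 1: $r\le m$.* Put $U=\{p_1,\dots,p_r\}$, and say $p_r\in A_2$. By Lemma 3(c), $y$ has a neighbour outside $N[U]\supseteq A_1\cup A_2$. Thus $c\ge3$.

If $G/U$ is complete, then $n\le m+k+1$, which suffices. Otherwise $G/U$ is $k$-essential. In it, the neighbourhood of $y$ is covered by the $c-1$ cliques $N(U)\setminus y,A_3,\dots,A_c$. Induction gives
$$n\le m+\ell+(k-2)m+(c-3)(\ell+m),$$
which also suffices.

*Case 2: $r>m$ and $A_1=\{p_1\}$.* Here $r\ge3$, so $\lambda\ge4$. If $G/p_1$ is complete, then $n=k+2$, which suffices.

Otherwise apply induction to $G/p_1$, replacing $A_1$ by $A_1'=N(p_1)\setminus y$. This is a nonempty clique of $G/p_1$. It is disjoint from $A_2,\dots,A_c$ because $r\ge3$.

A cycle counted by the new $\lambda$ meets $N(p_1)$ only in $y$ and one vertex $a\in A_1'$. Inserting $p_1$ between $y$ and $a$ gives a cycle counted by the old $\lambda$. So $\lambda$ drops by at least one, while $n$ drops by one, and the bound follows.

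*Case 3: $r>m$ and $|A_1|\ge2$.* We show that this case is impossible.

Take any geodesic $p_1,\dots,p_r$ and any $x\in A_1\setminus p_1$. Put $U=\{p_1,\dots,p_m\}$. By minimality of $r$, the vertex $x$ is not adjacent to any $p_i$ with $i\ge3$.

Both $x$ and $p_{m+1}$ lie in $N(U)$. By Lemma 3(c), there is an induced path
$$x=q_1,\ q_2,\dots,q_s,\ p_{m+1}$$
whose interior lies outside $N[U]$. In particular, it avoids $y$. Continuing to $p_r$ gives a walk from $A_1$ to $N(y)\setminus A_1$ with $s+r-m$ vertices. Hence $s\ge m$.

If $x$ were not adjacent to $p_2$, then $p_1,\dots,p_{m+1},q_s,\dots,q_1$ would be a hole of length at least $2m+1>\ell$. We have proved:

> For every geodesic, the second vertex is adjacent to every vertex of $A_1$.

Thus $p_2,\dots,p_{m+1},q_s,\dots,q_1$ is a hole. Its length satisfies $m+s\le\ell\le2m$, so $s=m$. Therefore $q_1,\dots,q_m,p_{m+1},\dots,p_r$ is also a geodesic. Its second vertex $q_2$ lies outside $N[U]$, so it is not adjacent to $p_1\in A_1$. This is a contradiction. ∎

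**Theorem 5.** $\;n\le\ell+(k-2)m+\varepsilon(k,\ell)$.

*Proof. Step 1: the general error term.* Let $\omega$ be the size of a largest clique, so $2\le\omega\le k$. For every integer $d\ge1$ we prove, by induction on $n$, that
$$n\le\ell+(k-2)m+(d-1)(\ell+m)+\frac{k-\omega}{d}.\tag{3}$$
Let $y$ belong to a largest clique $Q$. If $y$ has at most $d$ neighbours outside $Q$, apply Proposition 4 with $c\le d+1$. Otherwise $|N(y)|\ge\omega+d$, and there are three possibilities.

* If $\{y\}$ is removable, then $G-y$ is $(k-1)$-essential with clique number at least $\omega-1$. The right side of (3) drops by at least $m$.
* If $\{y\}$ is neutral and $G/y$ is not complete, then $G/y$ is $k$-essential with clique number at least $\omega+d$. The right side drops by at least 1.
* If $\{y\}$ is neutral and $G/y$ is complete, then $n=k+2$, and (3) holds directly.

This proves (3). Taking $d=1$ bounds the sum of its last two terms by $k-2$. Taking $d=\lceil\sqrt{k/\ell}\,\rceil$ bounds that sum by $2\sqrt{k\ell}+\sqrt{k\ell}$.

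*Step 2: no error term when $\ell\le5$ or $\ell>8k$.* Use induction on $k$, starting from Lemma 3(d). Let $k\ge3$. If some removable set has at most $m$ vertices, we finish by (2) or by induction. So assume that every connected $U\ne V$ with $|U|\le m$ is neutral.

An induced path $z_0,\dots,z_j$ with $1\le j\le m$ can be extended. Indeed, by Lemma 3(c), $z_j$ has a neighbour outside $N[\{z_0,\dots,z_{j-1}\}]$. Hence there is an induced path $z_0,\dots,z_{m+1}$.

Applying Lemma 3(c) to $\{z_1,\dots,z_m\}$ closes this path to a hole of length at least $m+3$. This is impossible for $\ell\le5$. Thus $\ell>8k$, and $m\ge4k+1$.

Let $P$ be an induced path on $3k+1$ vertices, and put $Y=N[P]$. Since $P$ is neutral, $|N(P)|\le k$ and $Y\neq V$. Hence $|Y|\le m$, so $Y$ is neutral and $|N(Y)|\le k$.

For each $x\in N(P)$, mark its first and last neighbours on $P$. At least $k+1$ vertices of $P$ are unmarked.

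Suppose that all degrees in $G$ are at least 3, and let $p\in P$ be unmarked. Then $p$ has a neighbour $x\notin P$, and $x$ has neighbours on $P$ on both sides of $p$. Moreover, every vertex of $N(P)$ has a neighbour in $P\setminus p$. Therefore $Y\setminus p$ is connected, and so it is neutral.

By Lemma 3(c), some vertex of $N(Y)$ has $p$ as its only neighbour in $Y$. Different unmarked vertices give different such vertices, contradicting $|N(Y)|\le k$.

So $G$ has a vertex of degree 2, and Proposition 4 applies with $c=2$. ∎

## 4. The case $k=3$, and examples

**Proposition 6.** *A 3-essential graph either has a hole of length at least $n-1$ or is a 3-path configuration.*

*Proof.* Suppose there is no such hole. Since $G$ has some hole, $n\ge6$.

If $D$ is removable, then $G-D$ is a triangle or a hole, by Lemmas 2(a) and 3(d). Thus Lemma 3(a) gives:

> (†) A connected set $U\neq V$ is neutral unless $V\setminus U$ is contained in an induced cycle.

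In particular, all singletons are neutral, so all degrees are at most 3. As $G$ is not a cycle, some vertex $v$ has exactly three neighbours $a,b,c$. We may assume that $a$ and $b$ are nonadjacent. By Lemma 3(c), the set $R=V\setminus N[v]$ is connected, and each of $a,b,c$ has a neighbour in it.

Let $Q$ be the interior of a shortest $a$–$b$ path through $R$. Then $C=Q\cup\{a,v,b\}$ is a hole. Let $Q'$ be a shortest path from $c$ to $Q$ in $G[R\cup c]$, and put $U=Q\cup(Q'\setminus c)$.

The set $U\subseteq R$ is connected. Its complement contains $N[v]$, so $U$ is neutral by (†). Hence $N(U)=\{a,b,c\}$. Since $R$ is connected, $U=R$. Consequently $G-C=Q'\setminus Q$ is an induced path $P=p_1,\dots,p_t$. Our assumption gives $t\ge2$.

Let $p$ be either end of $P$. By (†), $P\setminus p$ is neutral. Suppose it had two nonadjacent neighbours $x,x'$ on $C$. Then its neighbourhood would be $\{p,x,x'\}$, and
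$$G-N[P\setminus p]=C-\{x,x'\}$$
would be disconnected, contrary to Lemma 3(c). Therefore
$$A=N(P\setminus p_t)\cap C\quad\text{and}\quad B=N(P\setminus p_1)\cap C$$
are cliques of $C$. Their union $N(P)$ is not a clique, since $G$ has no clique cutset. In particular, both are nonempty.

If $A\cap B\ne\emptyset$, then $A=\{x,z\}$ and $B=\{z,x'\}$ for consecutive vertices $x,z,x'$ of $C$. The only neighbour of $x$ on $P$ is $p_1$, and the only neighbour of $x'$ on $P$ is $p_t$. So $G-z$ is a hole, a contradiction.

Thus $A\cap B=\emptyset$. The edges between $P$ and $C$ are exactly those from $p_1$ to $A$ and from $p_t$ to $B$. The graph is a theta, a pyramid or a prism according as $|A|+|B|$ is 2, 3 or 4. ∎

**Lemma 7.**

* *(a) Every hole is 2-essential.*
* *(b) Let $H$ be a noncomplete graph with nonempty cliques $A,B$ such that $A\cup B$ is a cutset or equals $V(H)$. Form $G$ by adding a path $r_1,\dots,r_t$ with $t\ge1$, and joining $r_1$ to $A$ and $r_t$ to $B$. Then $T_k(G)\cong T_{k-1}(H)$.*

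*Proof.* By (1) and Lemma 2, we have $T_*(G)\cong T_*(G/v)$ whenever $N[v]\ne V$ and $G-v$ is noncomplete with a simplicial vertex.

For (a), this observation shortens the hole to a triangle, and Lemma 2(a) applies.

For (b), applying the observation to $v=r_1$ reduces to $t=1$. In that case, either $N[r_1]=V$ or $G/r_1$ has the clique cutset $A\cup B$. So $T_*(M_G/r_1)=0$, and (1) gives the result. ∎

**Corollary 8.**

* *(a) Every 3-path configuration is 3-essential.*
* *(b) For $k\ge2$ and $\ell\ge4$, there is a $k$-essential graph on $\ell+(k-2)\lfloor\ell/2\rfloor$ vertices whose longest hole has length $\ell$.*

*Proof.* (a) Apply Lemma 7 with $H$ the hole formed by two of the three paths. In a theta, choose any two. In a pyramid, choose two with interior vertices. In a prism, choose two that both have, or both lack, interior vertices.

(b) Take $k$ disjoint paths. Let the last have $\lceil\ell/2\rceil$ vertices and the others $\lfloor\ell/2\rfloor$. Make their initial vertices a clique, and likewise their final vertices.

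The first two paths form a hole. Add the others in order, using Lemma 7(b). Its hypothesis holds because the paths already present have equal length. So the graph is $k$-essential.

A hole meets each of the two cliques in at most two vertices. It follows that a hole contains every path it meets, and is a union of two paths. The longest hole therefore has length $\ell$. ∎

## 5. Proofs of Theorems A and B

We return to a complex $\Delta$ on $[n]$, and let $G$ be its 1-skeleton.

By [Ka, Theorem 1.1], the strand $\operatorname{lin}_{q+1}$ has the terms $\widetilde H^q(\Delta_U)\otimes S(-U)$ in homological degree $|U|-q-1$. Its differential consists of the signed restriction maps to $\widetilde H^q(\Delta_{U\setminus u})$, multiplied by $x_u$.

In a multidegree with support $W$, this complex is dual to $\mathcal K$ of the cube $U\mapsto\widetilde H_q(\Delta_U)$ on $W$. Write $E_{p,q}(W)$ for $T_p$ of that cube. Then
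$$H_i(\operatorname{lin}_{q+1})\ne0\iff E_{p,q}(W)\ne0\text{ for some }W,p\text{ with }i=|W|-p-q-1.\tag{4}$$
An element of $W$ that is not a vertex of $\Delta$ is inert, so only sets $W\subseteq V(G)$ contribute. The value $q=-1$ contributes only to $i=0$.

For $t\ge2$, consider the condition

> $(*_t)$ There are a nonempty $W\subseteq V(G)$ and an integer $j$ with $T_j(G[W])\ne0$ and $|W|-j\ge t$.

By Lemma 2(a), such a graph $G[W]$ is not complete, so it is $j$-essential.

**Lemma 9.**

* *(a) Condition $(*_t)$ implies $\operatorname{ld}(\Delta)\ge t$.*
* *(b) If $H_i(\operatorname{lin}_1)\ne0$ and $i\ge2$, then $(*_{i+1})$ holds.*
* *(c) Suppose $E_{p,1}(W)\ne0$, and either $p\le1$ or $\operatorname{reg}K[\Delta]\le2$. Then $T_{p+2}(G[W])\ne0$.*

*Proof.* For (b), choose $W,p$ as in (4), so $p\le|W|-3$. The quotient of the cube $H_0(\Delta_U)$ by $\widetilde H_0(\Delta_U)$ is the cube of the complete graph on $W$. Its homology is concentrated in degree $|W|-1$. Hence $E_{p,0}(W)\cong T_p(G[W])$, and $|W|-p=i+1$.

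For (a) and (c) we use the Mayer–Vietoris spectral sequence, as in [CCC]. In both situations $W\notin\Delta$. Apply $\mathcal K$ to the unreduced chain complexes $C_\bullet(\Delta_U)$, $U\subseteq W$.

The cube $C_q(\Delta_U)$ has one direct summand for each $q$-face $\sigma$ of $\Delta_W$. Any element of $W\setminus\sigma$ is inert for that summand. So the total complex is acyclic. We obtain a first-quadrant spectral sequence converging to zero, with
$$E^2_{p,0}=T_p(G[W]),\qquad E^2_{p,q}=E_{p,q}(W)\ \ (q\ge1),\qquad d^r:E^r_{p,q}\to E^r_{p-r,q+r-1}.$$

In (a), the nonzero term $E^2_{j,0}$ receives no differential. Hence $E_{j-r,r-1}(W)\ne0$ for some $r\ge2$. By (4), $\operatorname{ld}(\Delta)\ge|W|-j$.

In (c), all differentials leaving position $(p,1)$ vanish. This is clear for $p\le1$. If the regularity is at most 2, the rows $q\ge2$ vanish by Hochster's formula. So $d^2:E^2_{p+2,0}\to E^2_{p,1}$ is surjective. ∎

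**Proof of Theorem A.** Under hypothesis (a), only $q=0,1$ contribute to positive degrees in (4). Thus Lemma 9(b),(c) gives $(*_{n-k})$. Under hypothesis (b), Lemma 9(b) gives the same conclusion.

So there is a $j$-essential graph $G[W]$ with $|W|-j\ge n-k$. In particular, $2\le j\le k$ and $G$ has a hole. Theorem 5 gives
$$n\le|W|+k-j\le\ell+(j-2)\lceil\ell/2\rceil+\varepsilon(j,\ell)+k-j.$$
Since $\varepsilon$ is nondecreasing in its first argument, the stated bound follows. Using $\varepsilon(k,\ell)\le k-2$, we get $n<k(\ell+3)/2$, that is, $\ell>2n/k-3$.

The examples come from Corollary 8(b) and Lemma 9(a). ∎

**Proof of Theorem B.** Suppose $\operatorname{ld}(\Delta)\ge t$, where $t\ge n-3\ge2$. A triple $(W,p,q)$ witnessing this in (4) has $q\ge0$ and $p+q\le2$.

If $q\le1$, Lemma 9(b),(c) gives $(*_t)$. If $q=2$, then $p=0$, $W=[n]$ and $t=n-3$. The group $E_{0,2}([n])$ is precisely the cokernel of the map in (iii).

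Conversely, $(*_t)$ implies $\operatorname{ld}(\Delta)\ge t$, and (iii) implies $\operatorname{ld}(\Delta)\ge n-3$ by (4). It remains to interpret $(*_t)$.

* Condition $(*_{n-1})$ is impossible, by Lemma 3(b).
* Condition $(*_{n-2})$ says that $G$ is a hole on $n$ vertices, by Lemmas 3(d) and 7(a). Equivalently, $\Delta$ is an $n$-gon. This recovers the theorem of [OY].
* In $(*_{n-3})$, either $j=2$ and $|W|\ge n-1$, or $j=3$ and $W=[n]$. By the same lemmas, Proposition 6 and Corollary 8(a), this condition holds exactly when $\Delta$ is an $n$-gon or satisfies (i) or (ii).

The theorem follows. ∎

## 6. Proof of Theorem C

We use a substitution of resolutions similar to those in [Rö] and [HMY].

The signed tensor product is obtained from the ordinary one by multiplying products of elements of multidegrees $\alpha,\beta$ by $(-1)^{\sum_{i>j}\alpha_i\beta_j}$. The same rule gives an equivalence between their categories of $\mathbb Z^n$-graded modules. It preserves exactness, free modules and linear strands. So we may use the ordinary product.

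Let $L_i$ be the minimal free resolution of $\mathfrak m_i$ over $\Lambda_i$. It is 1-linear because $\Lambda_i$ is Koszul. Hence
$$L_F=\bigotimes_{i\in F}L_i\otimes\bigotimes_{i\notin F}\Lambda_i$$
is an $|F|$-linear free resolution of $\mathfrak m_F$. The chain maps $L_i\to\mathfrak m_i\subset\Lambda_i$ induce chain maps $L_F\to L_{F'}$ for $F'\subseteq F$. These respect composition, and their matrix entries have degree $|F\setminus F'|$.

Let $Q$ be a bounded multigraded complex of finite sums of modules $S(-F)$. Replace each $S(-F)$ by $L_F$. Replace each entry $a\prod_{i\in F\setminus F'}x_i$, where $a\in K$, by $a$ times the map $L_F\to L_{F'}$. Call the total complex $L(Q)$.

The complex $L(Q)$ is quasi-isomorphic to the one obtained by using $\mathfrak m_F$ in place of $L_F$. As vector spaces,
$$\mathfrak m_F=\bigoplus_{U\supseteq F}B_U,\qquad\text{where } B_U=\bigotimes_{i\in U}\mathfrak m_i\ne0.$$
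Therefore
$$H_i(L(Q))\cong\bigoplus_{U\subseteq[n]}H_i(Q)_U\otimes B_U,\tag{5}$$
where $H_i(Q)_U$ is the component in squarefree multidegree $U$. These components detect whether $H_i(Q)$ vanishes.

Now take $Q=P_\bullet$. By (5), $L(P_\bullet)$ is a resolution of its zeroth homology, which is $\Lambda[\Delta]$. It is minimal because all its entries have positive degree.

Its linear entries come from the differentials of the $L_F$ and from the linear entries of $P_\bullet$. Comparing degrees gives
$$\operatorname{lin}_jL(P_\bullet)=L(\operatorname{lin}_jP_\bullet).$$
Applying (5) to each strand proves the theorem. ∎
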